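\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsthm}

\title{Slender groups and nested systems of equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\HEG}{\mathbf{HEG}}
\newcommand{\HAG}{\mathbf{HAG}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\keywords{slender group, automatic continuity, Hawaiian earring group, Polish group, locally free group}
\subjclass[2020]{Primary 20E06, 54H11; Secondary 03E75, 20E08, 20F70}

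\begin{abstract}
We characterize the noncommutatively slender groups, of arbitrary cardinality, by means of countable systems of equations. We deduce that n-slenderness and cm-slenderness are equivalent for groups smaller than the continuum. We also construct a torsion-free simple group of cardinality $\aleph_1$, with no divisible elements, which is the quotient of a Polish group by a dense normal subgroup. Thus, if the continuum hypothesis fails, torsion and $\mathbb{Q}$ are not the only obstructions to automatic continuity among groups smaller than the continuum.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Higman \cite{H} and Dudley \cite{D}, the standard way to rule out a discontinuous homomorphism into a discrete group has been to form a nested expression such as $h_1(h_2(h_3(\cdots)^{m_3})^{m_2})^{m_1}$ in the domain and show that it has no possible image. Conner and Corson \cite{CC} unified many such arguments and asked what other arguments there might be. We prove a converse: when nested expressions in several variables present no obstacle, a discontinuous homomorphism exists. We then use this converse to construct a new kind of non-slender group.

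Let $\HEG$ be the fundamental group of the Hawaiian earring and let $\HEG^n$ be the subgroup carried by all but the first $n$ circles. A group $G$ is \emph{n-slender} if each homomorphism $\HEG\to G$ is trivial on some $\HEG^n$ \cite{E}. It is \emph{cm-slender} (respectively \emph{lcH-slender}) if each homomorphism to $G$ from a completely metrizable (respectively locally compact Hausdorff) group has open kernel \cite{CC}.

The abelian groups in these classes are understood \cite{N,E,C2}. An abelian group of cardinality $<2^{\aleph_0}$ belongs to any one of the three classes exactly when it is torsion-free and does not include $\mathbb{Q}$ (see \cite[Theorem C]{CC} and \cite{N}). Corson and Varghese showed that an arbitrary group is lcH-slender if and only if it is torsion-free and includes neither $\mathbb{Q}$ nor the $p$-adic integers for any prime $p$ \cite[Theorem 1]{CV}. The problem of characterizing the other two classes is raised in \cite{CV}, and for n-slender groups in \cite{C1}, where it is described as seemingly intractable.

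A \emph{nested system} over a group $G$ is a sequence of equations
$$x_n=w_n(x_{n+1})\qquad (n=0,1,2,\ldots)$$
in which each $x_n$ is a finite tuple of unknowns and $w_n$ is a tuple of words in the entries of $x_{n+1}$ and elements of $G$. These elements of $G$ are the \emph{coefficients} of $w_n$. The lengths of the tuples may vary with $n$. A chain $G_0\geq G_1\geq\cdots$ of subgroups of $G$ is \emph{H-complete} if every nested system in which each $w_n$ has coefficients in $G_n$ has a solution in which each $x_n$ has entries in $G_n$. A group $K$ is \emph{H-complete} if the constant chain $K\geq K\geq\cdots$ is H-complete. This is a several-variable form of the Higman-completeness of Herfort and Hojka \cite{HH}.

Our first result, proved in Section \ref{secA}, holds in every cardinality.

\begin{bigtheorem}\label{A}
A group $G$ is n-slender if and only if every H-complete chain of subgroups of $G$ is eventually trivial.
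\end{bigtheorem}

Sufficiency is Higman's argument. The new direction is necessity, where solutions to countable systems must be assembled into a homomorphism on the uncountable group $\HEG$. We do this by proving a structure theorem for arbitrary locally free groups (Proposition \ref{countable}).

The same tool gives the next two theorems, proved in Section \ref{secBC}. Here $\HAG$ is the fundamental group of the harmonic archipelago, which is the quotient of $\HEG$ by the normal closure of the classes of the individual circles \cite{CHM}.

\begin{bigtheorem}\label{B}
For a group $G$ of cardinality $<2^{\aleph_0}$ the following are equivalent:
\begin{enumerate}
\item $G$ is n-slender;
\item $G$ is cm-slender;
\item $G$ has no nontrivial H-complete subgroup.
\end{enumerate}
\end{bigtheorem}

\begin{bigtheorem}\label{C}
For a group $K$ of cardinality $\leq 2^{\aleph_0}$ the following are equivalent:
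\begin{enumerate}
\item $K$ is H-complete;
\item $K$ is a quotient of $\HAG$;
\item $K$ is the quotient of a Polish group by a dense normal subgroup.
\end{enumerate}
\end{bigtheorem}

It was shown in \cite{HH} that quotients of $\HAG$ are Higman-complete, and that the abelian Higman-complete groups are the cotorsion groups.

In view of the abelian case one might expect to add a fourth condition to Theorem \ref{B}: that $G$ is torsion-free and does not include $\mathbb{Q}$. Conner, Corson and Kent recently confirmed this for residually finite groups \cite[Theorem 1]{CCK}. In Section \ref{secD} we show that it cannot be proved in general. A \emph{height} on a group $G$ is a function $h:G\to\{0,1,2,\ldots\}$ such that
\begin{enumerate}[(a)]
\item $h$ is constant on conjugacy classes;
\item $h(g^n)=|n|h(g)$ for all $g\in G$ and $n\in\mathbb{Z}$;
\item $h(g)>0$ whenever $g\neq 1$.
\end{enumerate}
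A group with a height is torsion-free, and an element $g\neq1$ can have an $n$-th root only when $n$ divides $h(g)$. Such a group includes neither $\mathbb{Q}$ nor the $p$-adic integers.

\begin{bigtheorem}\label{D}
There is a simple group of cardinality $\aleph_1$ which has a height and is H-complete. It is lcH-slender, but it is neither n-slender nor cm-slender.
\end{bigtheorem}

The construction takes place in ZFC. Whenever $\aleph_1<2^{\aleph_0}$, it shows that \cite[Theorem C]{CC} fails for nonabelian groups and that residual finiteness cannot be removed from \cite[Theorem 1]{CCK}. (For countable groups, the agreement of the various notions of slenderness was conjectured in \cite{CHKP}.) A single step of the construction gives a negative answer to \cite[Question 4.2]{CC}; see Remark \ref{lsp}. Some questions are collected in Section \ref{secconc}, and a result on roots in free products is proved in Appendix \ref{app}.

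\section{Proof of Theorem \ref{A}}\label{secA}

We begin with locally free groups. Recall that if $P$ is a free factor of a free group $E$ and $D\leq E$, then $P\cap D$ is a free factor of $D$. Given finitely generated free groups $H\leq E$, one says that $E$ is \emph{algebraic over} $H$ if no proper free factor of $E$ includes $H$ (see \cite{MVW}). The following facts about finitely generated subgroups of a locally free group are immediate.
\begin{itemize}
\item If $H\leq E$, then there is a smallest free factor of $E$ including $H$, and it is algebraic over $H$.
\item If $E$ is algebraic over $H$ and $E\leq E'$, then every free factor of $E'$ which includes $H$ includes $E$.
\item If $E_i$ is algebraic over $H_i$ for $i=1,2$, then $\langle E_1,E_2\rangle$ is algebraic over $\langle H_1,H_2\rangle$. If also $H_2\leq E_1$, then it is algebraic over $H_1$.
\end{itemize}

\begin{definition}
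A subgroup $C$ of a locally free group $L$ is a \emph{local factor} if $C\cap E$ is a free factor of $E$ for every finitely generated $E\leq L$.
\end{definition}

Equivalently, $C$ includes every finitely generated subgroup of $L$ which is algebraic over a finitely generated subgroup of $C$. This condition is clearly necessary. If it holds, then each finite subset of $C\cap E$ lies in a free factor of $E$ included in $C$, and such a free factor of greatest rank equals $C\cap E$.

It follows that directed unions of local factors are local factors. For $D\leq L$, let $\acl(D)$ be the union of all finitely generated subgroups of $L$ which are algebraic over finitely generated subgroups of $D$. By the third fact above, this is the smallest local factor including $D$.

\begin{lemma}\label{finite}
If $C$ is a local factor of $L$ and $X\subseteq L$ is finite, then $\langle C,X\rangle=C*F(y)$ for some finite tuple $y$, where $F(y)$ is free with basis $y$.
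\end{lemma}

\begin{proof}
For finitely generated $H\leq C$ put $E_H=\langle H,X\rangle$ and write $E_H=(C\cap E_H)*F(y_H)$. Choose $H$ so that $y=y_H$ is as short as possible. If $H'$ is finitely generated and $C\cap E_H\leq H'\leq C$, then the natural map $(C\cap E_{H'})*F(y)\to E_{H'}$ is onto. By the choice of $y$, the rank of the target is at least that of the domain, so the map is an isomorphism. Now take the union over $H'$.
\end{proof}

Our goal is to show that $\acl(\langle C,X\rangle)$ is countably generated over $C$, however large $C$ is. The next lemma produces a symmetry from any uncountable family. The one after it, whose proof is in the spirit of the Dyer--Scott theorem \cite{DS}, shows that such a symmetry cannot move an algebraic extension.

\begin{lemma}\label{swap}
Let $(z_\alpha)_{\alpha<\omega_1}$ be tuples of the same finite length in a locally free group $L$. There are $\alpha<\beta$ and an automorphism of $\langle z_\alpha,z_\beta\rangle$ which interchanges $z_\alpha$ and $z_\beta$.
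\end{lemma}

\begin{proof}
Every finitely generated subgroup of $L$ embeds in $SL_2(\mathbb{Q})$, so $L$ embeds in $SL_2(k)$ for an ultrapower $k$ of $\mathbb{Q}$. We use the Zariski topology on tuples from $SL_2(k)$, which is Noetherian. Choose a minimal closed set containing $z_\alpha$ for uncountably many $\alpha$, and let $I$ be the set of these indices. Then any closed set contains $z_\alpha$ either for all $\alpha\in I$ or for only countably many $\alpha\in I$.

Call a coefficient-free word $w(z,z')$ \emph{universal} if $w(z_\alpha,z_\beta)=1$ for all $\alpha,\beta\in I$. If $w$ is not universal, then the closed set
$$\{z\mid w(z,z_\beta)=1\text{ for all }\beta\in I\}$$
contains $z_\alpha$ for only countably many $\alpha\in I$. Fix $\alpha\in I$ such that $z_\alpha$ avoids these countably many sets. For each non-universal $w$, the closed set $\{z'\mid w(z_\alpha,z')=1\}$ now contains $z_\beta$ for only countably many $\beta\in I$. Fix $\beta>\alpha$ in $I$ such that $z_\beta$ avoids all of these. The relations of $(z_\alpha,z_\beta)$ are precisely the universal words, and this set of words is invariant under interchanging $z$ and $z'$.
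\end{proof}

\begin{lemma}\label{invariant}
Let $\sigma$ be an automorphism of a finitely generated free group $E$ with $\sigma^2=1$. Let $P$ be a free factor with $\sigma(P)=P$, and let $X$ be a finite set of elements fixed by $\sigma$. If $D\leq E$ is algebraic over $\langle P,X\rangle$, then $\sigma(D)=D$.
\end{lemma}

\begin{proof}
The double $E'=E*_PE$ is a finitely generated free group, and we regard $E$ as its first factor. Let $\sigma$ act on both factors and let $\tau$ interchange them. These automorphisms commute, and the fixed subgroup of $\tau$ is $P$. Every finite group of automorphisms of a finitely generated free group is induced by a basepoint-preserving action on a finite connected graph \cite{Cu}. Let $R$ be such a graph for $\langle\sigma,\tau\rangle$, subdivided so that no edge is inverted.

Let $R_0$ and $R_1$ be the basepoint components of the fixed subgraphs of $\tau$ and $\sigma$ respectively. A reduced based loop represents a fixed element exactly when each of its edges is fixed. Hence $\pi_1(R_0)=P$ and $X\subseteq\pi_1(R_1)$. Also $\sigma(R_0)=R_0$.

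Let $q:\Delta\to R$ be the based covering corresponding to $D$, and let $\Delta_i$ be the basepoint component of $q^{-1}(R_i)$. Since $P\leq D$, the map $q$ restricts to an isomorphism $q_0:\Delta_0\to R_0$. The group $\pi_1(\Delta_0\cup\Delta_1)$ is a free factor of $D$ including $P$ and $X$, so it equals $D$. Define a self-map $s$ of $\Delta_0\cup\Delta_1$ to be $q_0^{-1}\sigma q_0$ on $\Delta_0$ and the identity on $\Delta_1$. The two rules agree on the intersection, since $\sigma$ fixes $R_1$ pointwise. As $qs=\sigma q$ we obtain $\sigma(D)\leq D$, and so $\sigma(D)=D$.
\end{proof}

\begin{proposition}\label{countable}
If $C$ is a local factor of a locally free group $L$ and $X\subseteq L$ is countable, then $\acl(\langle C,X\rangle)$ is generated by $C$ together with a countable set.
\end{proposition}

\begin{proof}
Since $\acl$ commutes with directed unions, we may assume that $X$ consists of the entries of a finite tuple $x$. Each element of $\acl(\langle C,x\rangle)$ lies in a subgroup which is algebraic over $\langle c,x\rangle$ for some finite tuple $c$ from $C$. If the conclusion fails, we can therefore choose, for $\alpha<\omega_1$, finite tuples $c_\alpha$ from $C$ and finitely generated groups $E_\alpha=\langle y_\alpha\rangle$ algebraic over $\langle c_\alpha,x\rangle$, such that
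$$E_\beta\not\leq\langle C,E_\alpha\rangle\quad\text{whenever }\alpha<\beta.$$
After passing to an uncountable subfamily, the lengths of $c_\alpha$ and $y_\alpha$ do not depend on $\alpha$.

Apply Lemma \ref{swap} to the tuples $(x,c_\alpha,y_\alpha)$. We get $\alpha<\beta$ and an automorphism $\sigma$ of $E=\langle E_\alpha,E_\beta\rangle$ which fixes $x$ and interchanges $(c_\alpha,y_\alpha)$ with $(c_\beta,y_\beta)$. Let $P$ be the smallest free factor of $E$ containing $c_\alpha$ and $c_\beta$. Then $\sigma(P)=P$, and $P\leq C$ because $C$ is a local factor. The group $D=\langle P,E_\alpha\rangle$ is algebraic over $\langle P,x\rangle$. Lemma \ref{invariant} gives $E_\beta=\sigma(E_\alpha)\leq D\leq\langle C,E_\alpha\rangle$, a contradiction.
\end{proof}

This proposition plays the part that filtration by small pure submodules plays in the theory of flat and cotorsion modules \cite{BEE}.

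We next fix a description of $\HEG$ (see \cite{CaC1,E}). Let $F_n=F(a_1,\ldots,a_n)$ and $F_\infty=\bigcup_nF_n$. Let $\Fh$ be the inverse limit of the $F_n$ under deletion of letters, with projections $p_n$. This is a Polish group in which $F_\infty$ is dense. The subgroup $\HEG$ consists of those $u$ for which each letter occurs a bounded number of times in the reduced words $p_m(u)$. The subgroup $\HEG^n$ consists of those $u\in\HEG$ for which $a_1,\ldots,a_n$ do not occur at all. We have $\HEG=F_n*\HEG^n$.

If $E\leq\Fh$ is finitely generated, then the maps $p_{m+1}(E)\to p_m(E)$ are surjections between free groups of bounded rank, so they are eventually isomorphisms. Thus $p_m$ is injective on $E$ for large $m$, and $\Fh$ is locally free.

\begin{lemma}\label{basis}
The group $F_\infty$ is a local factor of $\Fh$. Moreover, there is a set $W\subseteq\HEG$ of cardinality $2^{\aleph_0}$ such that $\langle F_\infty,W\rangle=F_\infty*F(W)$ is a local factor of $\Fh$.
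\end{lemma}

\begin{proof}
Take $2^{\aleph_0}$ infinite sets of positive integers with pairwise finite intersections. For each of them form the infinite product of the corresponding letters in increasing order, and let $W$ be the set of these products.

Let $D=\langle a_1,\ldots,a_n,b_1,\ldots,b_r\rangle$, where $r\geq0$ and the $b_j\in W$ are distinct. For large $m$, each $p_m(b_j)$ contains exactly once a letter which occurs in none of the other generators. So $p_m$ takes the listed generators to part of a basis of $F_m$, and in particular they generate $D$ freely. Given a finitely generated $E\leq\Fh$, take $m$ so large that $p_m$ is also injective on $\langle D,E\rangle$. Then $D$ is a free factor of $\langle D,E\rangle$, so $D\cap E$ is a free factor of $E$. Hence $D$ is a local factor, and both claims follow by taking directed unions.
\end{proof}

\begin{lemma}\label{hegchain}
The chain $(\HEG^n)_n$ is H-complete, and so is its image under any homomorphism.
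\end{lemma}

\begin{proof}
Let $w_n$ have coefficients in $\HEG^n$ for each $n$, and for $m>n$ put
$$u_{n,m}=w_n(w_{n+1}(\cdots w_{m-1}(1)\cdots)).$$
Since $p_m$ kills the coefficients of $w_m$, we have $p_m(u_{n,m+1})=p_m(u_{n,m})$. Hence the limits $x_n=\lim_m u_{n,m}$ exist in $\Fh$ and solve the system. None of $a_1,\ldots,a_n$ occurs in $x_n$. For $i>n$, the entries of $x_n$ are finite words in elements of $\HEG$ and entries of $x_i$, so $a_i$ occurs boundedly often in their projections. Thus $x_n$ has entries in $\HEG^n$. The claim about images follows by lifting coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $\phi:\HEG\to G$ witnesses that $G$ is not n-slender, then $(\phi(\HEG^n))_n$ is an H-complete chain of nontrivial subgroups.

Conversely, let $(G_n)_n$ be an H-complete chain of nontrivial subgroups of $G$. For $C\leq\HEG$ write $C^n=C\cap\HEG^n$, and call $C$ \emph{split} if $C=\langle F_n,C^n\rangle$ for all $n$. By the \emph{$n$-syllables} of an element we mean its syllables from $\HEG^n$ in the free product $F_n*\HEG^n$. Note that
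\begin{equation}\label{split}
\langle F_n,U\rangle=F_n*U\quad\text{and}\quad\langle F_n,U\rangle\cap\HEG^n=U\qquad\text{for }U\leq\HEG^n.
\end{equation}
In particular, a split subgroup contains the $n$-syllables of its elements.

Consider pairs $(C,\phi)$ in which $C$ is a split local factor of $\HEG$ and $\phi:C\to G$ is a homomorphism with $\phi(C^n)\leq G_n$ for all $n$. By Lemma \ref{basis}, we get one such pair by taking $C=F_\infty$ and sending each $a_{n+1}$ to a nontrivial element of $G_n$. By Zorn's Lemma it extends to a maximal pair $(C,\phi)$. As $\phi(a_{n+1})\neq1$ for all $n$, it suffices to show that $C=\HEG$.

Let $u\in\HEG$. By Proposition \ref{countable} we can choose countable sets $\{u\}=X_0\subseteq X_1\subseteq\cdots$ such that $\acl(\langle C,X_k\rangle)\leq\langle C,X_{k+1}\rangle$, and such that $X_{k+1}$ contains the $n$-syllables of all elements of $X_k$ for all $n$. Enumerate $\bigcup_kX_k$ as $t_0,t_1,\ldots$, allowing repetitions. Then $D=\langle C,t_0,t_1,\ldots\rangle$ is a split local factor.

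We recursively choose finite tuples $x_n$ from $D^n$. Let $Y_n\subseteq D^n$ be the finite set of $n$-syllables of $t_n$ and, if $n>0$, of the entries of $x_{n-1}$. Since $C^n$ is a local factor of $\HEG^n$, Lemma \ref{finite} gives $x_n$ with $\langle C^n,Y_n\rangle=C^n*F(x_n)$. The groups
$$D_n=\langle C,x_n\rangle=F_n*C^n*F(x_n)=C*F(x_n)$$
form an ascending chain with union $D$. By (\ref{split}),
\begin{equation}\label{level}
D_m\cap\HEG^n=\langle C^n,x_m\rangle\qquad\text{for }m\geq n.
\end{equation}
Taking $m=n+1$, we can write $x_n=w_n(x_{n+1})$ with coefficients in $C^n$.

Apply $\phi$ to these coefficients. The resulting nested system has a solution $(g_n)_n$ in which $g_n$ has entries in $G_n$. Extend $\phi$ to $D_n=C*F(x_n)$ by $x_n\mapsto g_n$. The equations say that these extensions are compatible, so they define a homomorphism on $D$. By (\ref{level}) it maps $D^n$ into $G_n$. Maximality gives $D=C$, so $u\in C$.
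\end{proof}

\section{Proof of Theorems \ref{B} and \ref{C}}\label{secBC}

For a constant chain the preceding argument applies to every locally free group.

\begin{proposition}\label{extension}
Let $C$ be a local factor of a locally free group $L$ and let $K$ be H-complete. Then every homomorphism $C\to K$ extends to $L$.
\end{proposition}

\begin{proof}
By Zorn's Lemma we may assume that the given homomorphism $\phi$ extends to no larger local factor. Let $u\in L$. By Proposition \ref{countable} and Lemma \ref{finite}, the local factor $\acl(\langle C,u\rangle)$ is the union of an ascending sequence of groups $C*F(x_n)$ with each $x_n$ finite. Write $x_n=w_n(x_{n+1})$ with coefficients in $C$, apply $\phi$ to the coefficients, and solve the resulting system in $K$. The solution defines an extension of $\phi$ to $\acl(\langle C,u\rangle)$. Hence $u\in C$.
\end{proof}

The next lemma is the usual convergence argument, as in \cite{D,CC}.

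\begin{lemma}\label{stable}
Let $\phi:H\to G$ be a homomorphism with $H$ completely metrizable. If $K\leq G$ satisfies $\phi(V)=K$ for all sufficiently small neighborhoods $V$ of $1$, then $K$ is H-complete.
\end{lemma}

\begin{proof}
Fix a compatible complete metric $d$, extended to tuples by taking maxima, and a nested system $(w_n)_n$ over $K$. We recursively choose words $\tilde w_n$ by replacing the coefficients of $w_n$ with preimages in $H$. Put $u_{n,n}=1$ and $u_{n,m}=\tilde w_n(\cdots\tilde w_{m-1}(1)\cdots)$ for $m>n$. The preimages can be taken arbitrarily close to $1$, so we can choose $\tilde w_m$ such that $d(u_{n,m+1},u_{n,m})<2^{-m}$ for all $n\leq m$.

The limits $x_n=\lim_m u_{n,m}$ satisfy $x_n=\tilde w_n(x_{n+1})$ and $d(x_n,1)\leq2^{1-n}$. The tuples $\phi(x_n)$ solve the original system. Their entries lie in $K$ for large $n$, and hence, by the equations, for all $n$.
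\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Assume (1) and take $W$ as in Lemma \ref{basis}. Map $F_\infty*F(W)$ to $K$ by killing $F_\infty$ and sending $W$ onto $K$. By Proposition \ref{extension} this map extends to $\Fh$. The kernel includes the dense subgroup $F_\infty$, which gives (3). The restriction to $\HEG$ is onto and factors through $\HAG=\HEG/\ncl{F_\infty}$, which gives (2).

Each $\HEG^n$ maps onto $\HAG$, so (2) implies (1) by Lemma \ref{hegchain}. In the situation of (3), every neighborhood of $1$ maps onto $K$, so (1) follows from Lemma \ref{stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{C}, a nontrivial H-complete subgroup of $G$ is the image of a homomorphism from $\HEG$ which kills no $\HEG^n$. It is also the image of a homomorphism from a Polish group with proper dense kernel, and such a kernel is not open. So each of (1) and (2) implies (3).

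Suppose $\phi:H\to G$ has non-open kernel, with $H$ completely metrizable. Since $|G|<2^{\aleph_0}$, all sufficiently small neighborhoods of $1$ have the same image $K$, by \cite[Proposition 3.5]{CC}. Choosing such neighborhoods with $V'(V')^{-1}\subseteq V$ shows that $K$ is a subgroup. It is nontrivial, and it is H-complete by Lemma \ref{stable}. So (3) implies (2).

Finally, suppose $G$ is not n-slender, and let $(G_n)_n$ be an H-complete chain of nontrivial subgroups. We show, as in \cite[Theorem 4.4]{CaC2}, that the chain stabilizes. Let $J=\{n\mid G_n\neq G_{n+1}\}$ and choose $g_n\in G_n\setminus G_{n+1}$ for $n\in J$. For each $I\subseteq J$ find elements $x_n\in G_n$ with $x_n=g_nx_{n+1}$ for $n\in I$ and $x_n=x_{n+1}$ otherwise. Then $n\in I$ if and only if $x_n\notin G_{n+1}$, so by induction $x_0$ determines $I$. As $|G|<2^{\aleph_0}$, the set $J$ is finite.

Let $K$ be the eventual value of the chain. A nested system over $K$ has a solution whose entries lie in $K$ for large $n$, and therefore for all $n$. Thus $K$ is H-complete, and (3) implies (1).
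\end{proof}

\begin{remark}
Every finite part of a nested system has a solution. So compact Hausdorff groups and $\aleph_1$-saturated groups are H-complete. Homomorphisms from $\HEG$ to finite and compact groups were constructed in \cite{CS,T}. Theorem \ref{C} also applies, for example, to $SL_n(k)$ for an algebraically closed field $k$ of cardinality $\aleph_1$.

The cardinality bound in Theorem \ref{B} is needed. The group $\mathbb{Z}^{\mathbb{N}}$ is neither n-slender nor cm-slender, but an H-complete subgroup projects trivially to each of the slender factors $\mathbb{Z}$.
\end{remark}

\section{Proof of Theorem \ref{D}}\label{secD}

The main step is to embed a countable group $G$ with a height in a \emph{countable} group with a height in which all $2^{\aleph_0}$ nested systems over $G$ have solutions. We first solve each system separately, in a union of groups $G*F$ on each of which the height is determined by finitely much data. We then amalgamate these groups along the countable tree of all such data.

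\begin{lemma}\label{glue}
Suppose that each vertex group of a graph of groups has a height, and that the two heights induced on each edge group agree. Then the fundamental group has a height which extends the given ones and equals the translation length on elements acting hyperbolically on the Bass--Serre tree.
\end{lemma}

\begin{proof}
Heights are constant on conjugacy classes, so conjugation gives a well-defined height on each vertex stabilizer of the tree. These heights agree on edge stabilizers. The fixed set of an elliptic element is connected, so the element receives a single value. Assign to each hyperbolic element its translation length. Conditions (a)--(c) hold for both kinds of element.
\end{proof}

Until the end of Proposition \ref{plus}, fix a nontrivial countable group $G$ with a height $h$. A \emph{$G$-group} is a group with a distinguished copy of $G$, and a \emph{$G$-map} is a homomorphism which is the identity on $G$. The \emph{free} $G$-groups are those $G$-isomorphic to some $G[d]=G*F_d$, with $d\geq0$ finite. An element of a $G$-group is \emph{peripheral} if it is conjugate into $G$. In $G[d]$, a nonperipheral element has infinite cyclic centralizer, and its nontrivial powers are nonperipheral with the same centralizer.

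A subgroup $A$ of a $G$-group $S$ is \emph{tight of rank $d$} if it is generated by $G$ and $d$ further elements, and is not included in any subgroup of $S$ generated by $G$ and fewer than $d$ elements. By minimizing $d$ one sees that every finite subset of $S$ lies in a tight subgroup. A maximal cyclic subgroup $\langle a\rangle$ of $A$, with $a$ nonperipheral in $A$, is \emph{exceptional in $S$} if $a$ is peripheral in $S$ or is a proper power in $S$. The following is proved in Appendix \ref{app}.

\begin{proposition}\label{roots}
Let $A=\langle G,y_1,\ldots,y_d\rangle$ be tight of rank $d$ in a free $G$-group $\Gamma$.
\begin{enumerate}
\item We have $A=G*F(y_1,\ldots,y_d)$.
\item The subgroups of $A$ which are exceptional in $\Gamma$ fall into at most $d$ conjugacy classes of $A$.
\item If $\langle a\rangle$ is exceptional in $\Gamma$ and $a$ is nonperipheral in $\Gamma$, then $A/\ncl{a}$ is a free $G$-group.
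\end{enumerate}
\end{proposition}

Call a $G$-group $S$ \emph{flat} if, for each $G$-map $\theta:G[d]\to S$ and each $w\in\ker\theta$, there is a factorization of $\theta$ into $G$-maps $G[d]\to G[e]\to S$ the first of which kills $w$. Free $G$-groups are flat. A direct limit of flat $G$-groups is flat, since $\theta$ lifts to a stage at which $w$ is already killed.

\begin{lemma}\label{union}
A countable flat $G$-group $S$ is the union of an ascending sequence of tight subgroups $A_n$, each of which is a free $G$-group.
\end{lemma}

\begin{proof}
It suffices to show that every tight subgroup $A$ is free. Let $d$ be its rank, let $\theta:G[d]\to S$ be a $G$-map with image $A$, and let $w\in\ker\theta$. Factor $\theta$ through a $G$-map $\theta':G[d]\to G[e]$ which kills $w$. The image of $\theta'$ is tight of rank $d$ in $G[e]$, since otherwise $A$ would not be tight of rank $d$ in $S$. By Proposition \ref{roots}(1) the map $\theta'$ is injective, so $w=1$.
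\end{proof}

Call a countable flat $G$-group \emph{reduced} if each of its nonperipheral elements has cyclic centralizer.

\begin{lemma}\label{reduced}
Every nested system over $G$ has a solution in a reduced $G$-group.
\end{lemma}

\begin{proof}
The system has a solution in the direct limit $S_0$ of the groups $G*F(x_n)$ under the $G$-maps $x_n\mapsto w_n(x_{n+1})$. This group is countable and flat. Since flatness passes to direct limits, Zorn's Lemma gives a normal subgroup $M$ which is maximal subject to $M\cap G=1$ and $S=S_0/M$ being flat. We show that $S$ is reduced.

Let $R$ be the centralizer of a nonperipheral element $s\in S$. Write $S=\bigcup_nA_n$ as in Lemma \ref{union}, with $s\in A_0$. Then $R\cap A_n=\langle r_n\rangle$ is a maximal cyclic subgroup of $A_n$, and $r_n$ is nonperipheral in $S$. Suppose that $R$ is not cyclic. Then each $r_n$ is a proper power in some $A_m$ with $m>n$. Since $A_n$ is tight in $A_m$, Proposition \ref{roots}(3) shows that $A_n/\ncl{r_n}$ is a free $G$-group. The direct limit of these quotients is $S/\ncl{R}$, which is therefore a flat $G$-group. This contradicts the maximality of $M$.
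\end{proof}

A reduced $G$-group $S$ has a \emph{canonical height} $h_S$. If $s$ is conjugate to $g\in G$, put $h_S(s)=h(g)$. This is well defined: two elements of $G$ which are conjugate in $S$ are conjugate in some $A_n$, and $A_n$ retracts onto $G$. If $s$ is nonperipheral, let $h_S(s)$ be the index of $\langle s\rangle$ in its centralizer. The nontrivial powers of such an $s$ are nonperipheral with the same centralizer, as this is true in each $A_n$ containing $s$. So $h_S$ is a height extending $h$.

In particular $G[d]$ has a canonical height. Call a height on $G[d]$ \emph{tame} if it agrees with the canonical one outside the conjugates of finitely many cyclic subgroups with nonperipheral generators. A tame height extends $h$, and it is determined by these generators and its values on them. Hence there are only countably many tame heights.

\begin{lemma}\label{tame}
If $S=\bigcup_nA_n$ is reduced, with the $A_n$ as in Lemma \ref{union}, then the restriction of $h_S$ to each $A_n$ is tame.
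\end{lemma}

\begin{proof}
The heights $h_S$ and $h_{A_n}$ agree on elements which are peripheral in $A_n$. Every other element of $A_n$ lies in a maximal cyclic subgroup $\langle a\rangle$ with $a$ nonperipheral in $A_n$. Unless $\langle a\rangle$ is exceptional in $S$, we have $h_S(a)=1=h_{A_n}(a)$. Any finitely many subgroups which are exceptional in $S$ are exceptional in a single $A_m$. By Proposition \ref{roots}(2), the number of conjugacy classes of such subgroups is at most the rank of $A_n$.
\end{proof}

\begin{proposition}\label{plus}
There is a countable group $G^+\geq G$, with a height extending $h$, in which every nested system over $G$ has a solution.
\end{proposition}

\begin{proof}
Consider all finite sequences
$$(G,h)\to(G[d_1],h_1)\to\cdots\to(G[d_n],h_n)\qquad(n\geq0)$$
in which each $h_i$ is tame and each arrow is an injective $G$-map preserving heights. There are countably many such sequences. Joining each sequence of positive length to the one obtained by deleting its last term, we get a tree. Assign to each vertex its last group. Assign to each edge the last group of the shorter sequence, included in the two vertex groups by the identity and by the last arrow of the longer sequence.

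Let $G^+$ be the fundamental group of this tree of groups. It is countable, and by Lemma \ref{glue} it has a height extending $h$. By Lemma \ref{tame}, every reduced $G$-group is the direct limit of the groups along some ray of the tree, so it admits a $G$-map to $G^+$. Now apply Lemma \ref{reduced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
We construct an ascending chain $(K_\xi)_{\xi<\omega_1}$ of countable groups with compatible heights. Let $K_0=\mathbb{Z}$, with the absolute value as height, and take unions at limit ordinals.

Given $K_\xi$, form $K_\xi^+*F(s,t)$. Give it the height from Lemma \ref{glue}, using the graph of groups with one vertex and two loops. For $a,g\in K_\xi$ with $g\neq1$, the elements $u_g=sgs^{-1}tgt^{-1}$ and $au_g$ both have height $4$. Let $K_{\xi+1}$ be the multiple HNN extension which has, for each such pair $(a,g)$, a stable letter conjugating $u_g$ to $au_g$. By Lemma \ref{glue} the height extends to $K_{\xi+1}$. In this group $a=(au_g)u_g^{-1}$ lies in the normal closure of $g$.

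The union $K=\bigcup_\xi K_\xi$ is thus simple and has a height. The chain is strictly increasing, so $|K|=\aleph_1$. A nested system over $K$ has countably many coefficients, so it is a system over some $K_\xi$ and has a solution in $K_{\xi+1}$. Hence $K$ is H-complete. By Theorem \ref{C} it is neither n-slender nor cm-slender. Since it has a height, it is lcH-slender by the theorem of Corson and Varghese stated in the introduction.
\end{proof}

\begin{remark}\label{lsp}
Question 4.2 of \cite{CC} asks whether every countable torsion-free group without divisible elements has a limiting sequence pair. The group $\mathbb{Z}^+$ given by Proposition \ref{plus} has none. To see this, let $g$ generate $\mathbb{Z}$. By \cite[Lemma 2.2]{CC}, a limiting sequence pair would provide sets $X_1\subseteq X_2\subseteq\cdots$ covering the group, and exponents $m_1,m_2,\ldots$, such that
$$g(g(\cdots(gx^{m_l})^{m_{l-1}}\cdots)^{m_2})^{m_1}\in X_l\quad\text{implies}\quad x=1.$$
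Solve $x_n=gx_{n+1}^{m_n}$ for $n\geq1$, and choose $l$ with $x_1\in X_l\subseteq X_{l+1}$. Then $x_{l+1}=x_{l+2}=1$, so $g=1$, which is absurd.
\end{remark}

\section{Conclusion}\label{secconc}

A height satisfies all the axioms of the norms used by Dudley \cite{D} except the triangle inequality. Theorem \ref{D} shows that this axiom cannot be dropped from his continuity theorem, even for groups of cardinality $\aleph_1$.

Theorem \ref{A} gives one answer to \cite[Question 4.3]{CC}: the n-slenderness of a group can always be established by diagonalizing against nested systems. Unlike Nunke's theorem \cite{N}, it does not give a list of forbidden subgroups. By Theorem \ref{D}, any such list must contain a group of cardinality at most $\aleph_1$ with a height.

\begin{question}
Is there a countable family of groups such that a group is n-slender if and only if it includes no member of the family?
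\end{question}

Our characterization of cm-slenderness applies only below the continuum.

\begin{question}
Is there an analogue of Theorem \ref{A} for cm-slender groups of arbitrary cardinality?
\end{question}

\appendix

\section{Roots in free products}\label{app}

We prove Proposition \ref{roots}, using only that $G$ is nontrivial and torsion-free. In free groups, the effect of adjoining roots on rank was determined by Baumslag and Steinberg \cite{BS}. Louder \cite{L} treated Grushko decompositions of finitely generated groups. We need a version relative to $G$. The graph $Z$ in the proof of Lemma \ref{once} is modeled on the constructions of \cite{L,LW}, and we use Stallings folds \cite{St} and Bass--Serre theory \cite{Se}.

Let $T$ be the Bass--Serre tree of $\Gamma=G[e]$, viewed as a graph of groups with one vertex and $e$ loops, and let $v$ be the vertex with stabilizer $G$. The group $\Gamma$ is torsion-free, acts freely on the edges of $T$, and preserves an orientation of them. Its peripheral elements are those which fix a vertex. As $G$ fixes only $v$, every $G$-invariant subtree contains $v$.

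For an action on a set $V$ with finitely many orbits, let $f(V)$ be the number of free orbits.

\begin{lemma}\label{forest}
Let a torsion-free group $B$ act on a set $V$ with finitely many orbits, and let $u_j,u_j'\in V$ for $1\leq j\leq n$. Let $\Lambda$ be the graph with vertex set $V$ and an edge $(b,j)$ from $bu_j$ to $bu_j'$ for each $b\in B$ and each $j$. Let $\overline V$ be the set of components of $\Lambda$. Then there is a set $J$ of $f(V)-f(\overline V)$ indices such that the edges $(b,j)$ with $j\in J$ form a forest.
\end{lemma}

\begin{proof}
First let $n=1$. The value of $f$ changes in only two cases: when $u_1$ and $u_1'$ lie in distinct orbits at least one of which is free, and when they are distinct points of one free orbit. In both cases $f$ drops by one. The nontrivial components of $\Lambda$ are stars in the first case and, since $B$ is torsion-free, lines in the second.

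In general, make the identifications one index at a time, and let $J$ be the set of steps at which $f$ drops. Suppose a cycle uses only indices from $J$, the greatest being $j$. After the first $j-1$ steps, it becomes a nonempty closed walk without repeated edges in the forest of step $j$. This is impossible.
\end{proof}

For $B\leq\Gamma$, a \emph{$B$-graph over $T$} is a graph $Z$ on which $B$ acts with finitely many orbits, together with an equivariant map $Z\to T$ taking vertices to vertices and edges to edges. Let $\kappa(Z)$ be the number of orbits of edges minus the number of free orbits of vertices.

\begin{lemma}\label{fold}
Let $G\leq B\leq\Gamma$ and let $Z$ be a connected $B$-graph over $T$, with image $\overline Z$. Then $\kappa(\overline Z)\leq\kappa(Z)$, and if equality holds then $Z$ is a tree. Moreover, $B$ is included in a subgroup of $\Gamma$ generated by $G$ and $\kappa(\overline Z)$ further elements.
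\end{lemma}

\begin{proof}
Suppose that distinct edges $\epsilon,\epsilon'$ issuing from one vertex of $Z$ have the same image. They lie in different orbits, since $\Gamma$ acts freely on the edges of $T$. Fold $b\epsilon$ with $b\epsilon'$ for all $b\in B$. This removes one orbit of edges and identifies terminal vertices as in Lemma \ref{forest} with $n=1$. So $\kappa$ does not increase, and if it is unchanged then the corresponding graph $\Lambda$ is a forest.

In the latter case the fold preserves the homotopy type. Indeed, sliding the initial end of each $b\epsilon'$ along $b\epsilon$ turns the orbit of $\epsilon'$ into a copy of $\Lambda$, and collapsing the components of this forest yields the folded graph. After finitely many folds the map to $T$ is locally injective, and hence is an isomorphism onto $\overline Z$. This proves the first assertion.

The graph of groups $\overline Z/B$ gives a decomposition
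\begin{equation}\label{kurosh}
B=G*B_1*\cdots*B_k*F_r,\qquad k+r=\kappa(\overline Z).
\end{equation}
Here $r$ is the first Betti number of $\overline Z/B$, and the $B_i$ are the nontrivial vertex groups other than $G$. Each $B_i$ lies in a conjugate $t_iGt_i^{-1}$ with $t_i\in\Gamma$. The $t_i$ and a basis of $F_r$ are the required elements.
\end{proof}

Now let $A=\langle G,y_1,\ldots,y_d\rangle$ be tight of rank $d$ in $\Gamma$.

\begin{proof}[Proof of Proposition \ref{roots}(1)]
By tightness no $y_i$ lies in $G$. Start with the vertex set $A/G$, and for each $a\in A$ and each $i$ attach a copy of the segment $[av,ay_iv]$ from $aG$ to $ay_iG$. This gives a connected $A$-graph $Z$ over $T$ with $\kappa(Z)=d$. Let $T_A$ be its image. By Lemma \ref{fold} and tightness, $\kappa(T_A)=d$ and $Z$ is a tree. The action on this tree shows that $A=G*F(y_1,\ldots,y_d)$.
\end{proof}

We keep the notation $T_A$. An element $a\in A$ which is hyperbolic on $T$ has an axis $\ell\subseteq T_A$, and so determines a loop $\ell/\langle a\rangle\to T_A/A$.

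\begin{lemma}\label{once}
Let $m\geq1$, and let $a_1,\ldots,a_m$ be hyperbolic elements generating pairwise nonconjugate maximal cyclic subgroups of $A$. Suppose that $a_i=c_i^{N_i}$ with $c_i\in\Gamma$ and $N_i\geq2$. Then some edge of $T_A/A$ is crossed exactly once in total by the loops of $a_1,\ldots,a_m$.
\end{lemma}

\begin{proof}
Let $\ell_i$ be the common axis of $a_i$ and $c_i$, let $n$ be the total length of the loops, and put $B=\langle A,c_1,\ldots,c_m\rangle$. Let $Z_0$ be the disjoint union of the following \emph{pieces}: a copy of $bT_A$ for each coset $bA$ in $B$, and a copy of $b\ell_i$ for each $i$ and each coset $b\langle c_i\rangle$. This is a $B$-graph over $T$. Each $\langle c_i\rangle$ acts freely on $\ell_i$ with quotient a circle, so $\kappa(Z_0)=d$.

Let $Y$ be the bipartite graph whose vertices are the pieces, with an edge joining $bA$ to $b\langle c_i\rangle$ for each $i$ and each coset $b\langle a_i\rangle$. We call $b\ell_i$ the \emph{line} of this edge. The graph $Y$ is connected, since $A$ and the $c_i$ generate $B$. For each edge of $Y$, identify the copies of its line in the two pieces it joins. The result is a connected $B$-graph $Z$ over $T$. By Lemma \ref{fold} and tightness, $\kappa(Z)\geq d$.

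\emph{Step 1: computing $\kappa(Z)$.} For a vertex or edge $z$ of $T$, let $Y_z\subseteq Y$ consist of the pieces whose images contain $z$ and the edges whose lines contain $z$. The cells of $Z$ over $z$ correspond to the components of $Y_z$. Put
$$\Lambda=\bigsqcup_uY_u,\qquad\Lambda'=\bigsqcup_\epsilon Y_\epsilon,$$
where $u$ and $\epsilon$ run over the vertices and edges of $T$ respectively. In each of these graphs $B$ acts freely on the edges, with $n$ orbits.

Edge stabilizers in $T$ are trivial, so each component of $\Lambda'$ maps isomorphically to a component of the finite graph $X=\Lambda'/B$. Explicitly, the vertices of $X$ are the edges of $T_A/A$ and of the circles $\ell_i/\langle c_i\rangle$. Each edge of a circle $\ell_i/\langle a_i\rangle$ gives an edge of $X$ joining its two images. If $\beta$ is the first Betti number of $X$, then passing from $Z_0$ to $Z$ lowers the number of orbits of edges by $n-\beta$.

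Define $\nu$ so that the number of free orbits of vertices is lowered by $n-\nu$. Then $\kappa(Z)=d+\beta-\nu$, and therefore $\nu\leq\beta$. By Lemma \ref{forest} there is a $B$-invariant forest $\Phi=\bigsqcup_u\Phi_u$ in $\Lambda$ which contains every vertex and omits exactly $\nu$ orbits of edges.

\emph{Step 2: if $u$ is an endpoint of $\epsilon$, then $\Phi_u\cap Y_\epsilon$ is a maximal forest in $Y_\epsilon$.} Let $\Lambda''$ be the disjoint union of the graphs $Y_\epsilon$ over all such pairs $(u,\epsilon)$. Then $\Lambda''/B$ consists of two copies of $X$, so its first Betti number is $2\beta$. The inclusions $Y_\epsilon\subseteq Y_u$ define an equivariant map $\Lambda''\to\Lambda$ which is injective on each component. It is two-to-one on edges, because a line through $u$ has two edges at $u$. The preimage of $\Phi$ therefore descends to a forest in $\Lambda''/B$ which omits exactly $2\nu\leq2\beta$ edges. Such a forest is maximal.

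\emph{Step 3: if $\gamma$ is an embedded cycle in $Y_\epsilon$ and $u$ is an endpoint of $\epsilon$, then $\gamma\subseteq Y_{\epsilon'}$ for another edge $\epsilon'$ at $u$.} Let $\eta$ be an edge of $\gamma$ outside $\Phi_u$. Its line contains $\epsilon$ and one other edge $\epsilon'$ at $u$. By Step 2, the graph $\Phi_u\cup\{\eta\}$ includes a cycle in $Y_\epsilon$ and a cycle in $Y_{\epsilon'}$. It has only one cycle $\gamma_\eta$, so $\gamma_\eta\subseteq Y_\epsilon\cap Y_{\epsilon'}$.

Modulo $2$, the cycle $\gamma$ is the sum of these cycles $\gamma_\eta$. The graphs $Y_\epsilon\cap Y_{\epsilon'}$, for distinct edges $\epsilon'\neq\epsilon$ at $u$, have no edges in common. Hence the edges of $\gamma$ lying in any one of them form a cycle modulo $2$. Since $\gamma$ is embedded, all of its edges lie in the same one.

\emph{Step 4: $X$ is a forest.} Otherwise some $Y_\epsilon$ includes an embedded cycle $\gamma$. Applying Step 3 repeatedly in both directions, we find that all edges of $\gamma$ have the same line. As $Y$ is bipartite, after a translation we may assume that $\gamma$ passes through the vertex $A$ along two distinct edges $\langle a_i\rangle$ and $a\langle a_j\rangle$, with $a\in A$. Thus $\ell_i=a\ell_j$.

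The stabilizer of this line in $A$ is torsion-free and acts faithfully on it, so it is cyclic. It includes the maximal cyclic subgroups $\langle a_i\rangle$ and $a\langle a_j\rangle a^{-1}$, so it equals both. Hence $i=j$. Then $a$ stabilizes $\ell_i$, so $a\in\langle a_i\rangle$ and the two edges coincide, a contradiction.

The finite forest $X$ has an edge, so it has a vertex of valence one. A vertex coming from $\ell_i/\langle c_i\rangle$ has valence $N_i\geq2$. So the vertex of valence one is an edge of $T_A/A$, and this edge is crossed exactly once.
\end{proof}

\begin{proof}[Proof of Proposition \ref{roots}(2) and (3)]
As in (\ref{kurosh}), the action on $T_A$ gives $A=G*B_1*\cdots*B_k*F_r$ with $k+r=d$. Killing $G$ and using part (1), we get $B_1*\cdots*B_k*F_r\cong F_d$. So each $B_i$ is infinite cyclic.

An exceptional subgroup whose generator is peripheral in $\Gamma$ fixes a vertex of $T_A$ outside the orbit $Av$. It is therefore conjugate in $A$ to some $B_i$, and there are at most $k$ classes of this kind. Now take finitely many pairwise nonconjugate exceptional subgroups with hyperbolic generators. Lemma \ref{once}, applied to each nonempty subfamily, shows that their loops are linearly independent in $H_1(T_A/A)\cong\mathbb{Z}^r$. So there are at most $r$ classes of this kind, which proves (2).

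For (3), apply Lemma \ref{once} to $a$ alone. An edge crossed exactly once by a loop is nonseparating. Deleting it gives $A=A'*\langle t\rangle$, where $A'$ is the fundamental group of the remaining graph of groups, based at the image of $v$. The group $A'$ is the free product of $G$ with $d-1$ infinite cyclic groups, and $a$ is conjugate to $a't^{\pm1}$ for some $a'\in A'$. Hence $A/\ncl{a}$ is $G$-isomorphic to the free $G$-group $A'$.
\end{proof}

\end{document}
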